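\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\bbR{\mathbb{R}}
\def\bbE{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}

\title{Coloring disjointness graphs of strings with few bends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disjointness graph of a family of strings in the plane has an edge
for each pair of disjoint strings. When the strings are straight-line
segments, its chromatic number is at most the fourth power of its
clique number. Pach, Tardos and T\'oth (2021) asked whether one bend
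per string is enough to obtain disjointness graphs with arbitrarily
large girth and chromatic number. We prove that it is, even for the
fractional chromatic number, and even if any two strings have at most
two common points. With two bends per string, we obtain the same
conclusion for strings that pairwise cross at most once. This also
answers three further questions of these authors.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{string} is a simple arc in the plane. The \emph{disjointness
graph} $D(\cF)$ of a finite family $\cF$ of strings has one vertex for
each string, and one edge for each pair of strings with no common
point. A proper coloring of $D(\cF)$ is thus a partition of $\cF$ into
pairwise intersecting subfamilies. A polygonal string with one bend is
called a \emph{V-shape}, and one with two bends is called a
\emph{Z-shape} (whatever the directions of the two turns). We say that
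$\cF$ is \emph{$\mu$-crossing} if any two of its strings have at most
$\mu$ common points, all of which are proper crossings.

We write $\omega(G)$, $\chi(G)$ and $\chi_f(G)$ for the clique number,
the chromatic number and the fractional chromatic number of a graph
$G$. The last of these is the maximum, over all non-zero weightings of
the vertices by non-negative reals, of the total weight divided by the
largest weight of an independent set. In particular
$\omega(G)\le\chi_f(G)\le\chi(G)$. The \emph{girth} of $G$ is the
length of a shortest cycle, and is infinite if $G$ is a forest.

\medskip

An argument of Larman, Matou\v sek, Pach and
T\"or\H{o}csik~\cite{LMPT94} shows that disjointness graphs of
segments, and more generally of $x$-monotone strings, satisfy
$\chi\le\omega^4$. For $x$-monotone strings this order of magnitude is
best possible~\cite{PT20}. No such bound holds for general strings.
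Pach, Tardos and T\'oth~\cite{PTT17} found triangle-free disjointness
graphs of unbounded chromatic number, and M\"utze, Walczak and
Wiechert~\cite{MWW18} obtained such graphs from 1-crossing families of
Z-shapes. Examples of large girth, with no restriction on the shape of
the strings, were given by Pach and Tomon~\cite{PT19} and by Suk and
Tomon~\cite{ST21}.

The closest results to ours are in a second paper of Pach, Tardos and
T\'oth~\cite{PTT21}. They constructed 2-crossing families of Z-shapes
whose disjointness graphs have arbitrarily large girth and chromatic
number. They also represented the shift graphs by V-shapes. Shift
graphs are triangle-free and have unbounded chromatic number, but they
contain many 4-cycles and their fractional chromatic number is less
than 4. This led to the following problem.

\begin{problem}[{\cite[Problem 2]{PTT21}}]\label{pb:main}
Can the disjointness graph of a family of V-shapes have both
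arbitrarily large girth and arbitrarily large chromatic number?
\end{problem}

Three related questions are raised at the end of the same paper.

\begin{problem}[{\cite[Section 5, C and D]{PTT21}}]\label{pb:more}\mbox{}
\begin{enumerate}[(i)]
\item Is $\chi_f$ unbounded on triangle-free disjointness graphs of
V-shapes?
\item Can disjointness graphs of Z-shapes have arbitrarily large girth
and fractional chromatic number?
\item Can disjointness graphs of 1-crossing families of Z-shapes have
arbitrarily large girth and chromatic number?
\end{enumerate}
\end{problem}

We show that all four questions have a positive answer. In
Section~\ref{sec:general}, we give three closure properties which
force a class of graphs to contain members of large girth and large
fractional chromatic number. In Section~\ref{sec:V}, we verify them
for 2-crossing families of V-shapes, which settles
Problems~\ref{pb:main} and~\ref{pb:more}(i). In Section~\ref{sec:Z},
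we verify them for 1-crossing families of Z-shapes, which settles
Problem~\ref{pb:more}(ii) and (iii).

\medskip

Our geometric constructions have a feature in common with the work of
Esperet, Gon\c calves and Labourel~\cite{EGL15} on touching strings:
both allow many strings to share a point, and then control the graph by
modifying the strings slightly at that point. In~\cite{EGL15}, such
modifications are combined with random sampling to bound the chromatic
number from above. To bound it from below,
we send many copies of a smaller family through common points, and
separate the strings there so that exactly the prescribed pairs become
disjoint. The copies are sampled at random.

The other ingredients have the following origins. The graphs are built
by the recursion of Blanche Descartes~\cite{Des54}, as are the
Z-shapes of~\cite{PTT21} and the boxes and lines of
Davies~\cite{Dav21}. Short cycles are removed by the deletion method,
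as in Erd\H{o}s and Hajnal~\cite{EH66}; see Tomon~\cite{Tom26} for
other geometric uses of sampling. Davies places homothetic copies of a
configuration by means of a sparse version of Gallai's theorem. We
only need approximately homothetic copies, and for these the
mean-square increment argument familiar from regularity lemmas is
enough. Finally, giving the same total weight to each layer of a
layered random graph is a known way to force a large fractional
chromatic number; see Janzer, Steiner and Sudakov~\cite{JSS24}.

\section{A general construction}\label{sec:general}

A \emph{labeled graph} is a pair $(G,\lambda)$, where
$\lambda:V(G)\to\bbR$ is injective. Consider labeled graphs
$(G_1,\lambda_1),\ldots,(G_m,\lambda_m)$ and a finite set
$S\subset\bbR$ containing all their labels. Their \emph{amalgam} over
$S$ is obtained from the disjoint union of $G_1,\ldots,G_m$ by adding,
for each $s\in S$, a new vertex $z_s$ whose neighbors are the vertices
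of $G_1,\ldots,G_m$ with label $s$. The new vertices form an
independent set, and each of them has at most one neighbor in each
$G_j$.

A class $\cC$ of labeled graphs is \emph{flexible} if it contains a
labeled graph with one vertex and has the following properties.
\begin{enumerate}
\item[(F1)] If $(G,\lambda)\in\cC$, then $(G,a\lambda+b)\in\cC$ for
all $a>0$ and $b\in\bbR$.
\item[(F2)] If $(G,\lambda)\in\cC$, then $(G,\lambda')\in\cC$ for all
$\lambda'$ sufficiently close to $\lambda$.
\item[(F3)] Every amalgam of members of $\cC$ has a labeling with
which it belongs to $\cC$.
\end{enumerate}
The labeling in (F3) need not be related to the labelings of the
parts.

\begin{theorem}\label{th:general}
For all positive integers $g$ and $k$, every flexible class contains a
labeled graph $(G,\lambda)$ such that $G$ has girth greater than $g$
and $\chi_f(G)\ge k$.
\end{theorem}

The induction needs a stronger statement, about random sets of
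vertices. Set $A=2k$. A \emph{$\theta$-random} subset of a set
contains each element independently with probability $\theta$. Given a
non-negative weighting of $V(G)$ and a set $X\subseteq V(G)$, let
$\alpha(X)$ be the largest weight of an independent subset of $X$. For
$c\ge0$, we say that the weighting has \emph{excess at most $c$} if,
for every $\theta\in[0,1]$, a $\theta$-random subset $X$ of $V(G)$
satisfies
$$\bbE\,\alpha(X)\le A\theta+c.$$

\begin{lemma}\label{lem:step}
Let $\cC$ be flexible, and let $(G,\lambda)\in\cC$ have girth greater
than $g$ and a weighting of total weight $W\ge1$ and excess at most
$c$. Then some member of $\cC$ has girth greater than $g$ and a
weighting of total weight $W+1$ and excess at most $c+1/A$.
\end{lemma}

To deduce Theorem~\ref{th:general}, start with a single vertex of
weight 1, which has excess at most 0, and apply the lemma $A^2-1$
times. The final graph has total weight $A^2$ and excess at most $A$.
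Taking $\theta=1$, we see that its independent sets have weight at
most $2A$, so its fractional chromatic number is at least $A/2=k$.

In the proof of the lemma we use Hoeffding's inequality~\cite{Hoe63}:
if $Y$ is the average of $m$ independent random variables with values
in $[0,W]$ and $t>0$, then $Y>\bbE Y+tW$ with probability at most
$\exp(-2t^2m)$.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $V(G)=[n]=\{1,\ldots,n\}$. By (F1) and (F2), we can rescale and
translate $\lambda$ so that the labels are positive, differ pairwise
by more than 1, and can each be moved by up to 1 without leaving
$\cC$. The integers $d_i=\lfloor\lambda(i)\rfloor$ are then distinct,
and
\begin{equation}\label{eq:digits}
(G,\lambda')\in\cC\quad\text{whenever } d_i\le\lambda'(i)<d_i+1
\text{ for all } i\in[n].
\end{equation}
Fix an integer $B\ge2$ larger than every $d_i$, and set
$$\eta=\frac1{10AW},\qquad L=\lceil B^2/\eta^2\rceil,\qquad
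S=\{0,1,\ldots,B^LN-1\},$$
where the integer $N$ is sufficiently large in terms of all the other
parameters. Let $m=\lceil 4^n/\eta^2\rceil\cdot|S|$.

For $0\le \ell\le L$, cut $S$ into $B^\ell$ intervals of equal size,
called the \emph{blocks of depth $\ell$}. Every block has at least $N$
elements. A block $J$ of depth $\ell<L$ consists of $B$ blocks of
depth $\ell+1$, which we denote by $J_0,\ldots,J_{B-1}$ from left to
right. We define a random map $\pi:[n]\to S$ as follows. Choose
$\ell\in\{0,\ldots,L-1\}$ uniformly, then a block $J$ of depth $\ell$
uniformly, and then each $\pi(i)$ uniformly and independently in
$J_{d_i}$. The possible outcomes are called \emph{placements}. By
(\ref{eq:digits}) and (F1), we have $(G,\pi)\in\cC$ for every
placement $\pi$.

\begin{claim}\label{cl:density}
Let $I\subseteq S$ and $\rho=|I|/|S|$. If $X$ is a $\theta$-random
subset of $[n]$, independent of $\pi$, then
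$$\bbE\,\alpha\big(X\setminus\pi^{-1}(I)\big)\le
A\theta(1-\rho)+c+\eta W.$$
\end{claim}

For a block $J$, put $\rho(J)=|I\cap J|/|J|$, and let $M_\ell$ be the
average of $\rho(J)^2$ over the blocks of depth $\ell$. Now let $J$ be
the random block used to define $\pi$, and let $d$ be uniform in
$\{0,\ldots,B-1\}$ and independent of $J$. Since $\rho(J)$ is the
average of $\rho(J_0),\ldots,\rho(J_{B-1})$, we have
$$\bbE\big(\rho(J_d)-\rho(J)\big)^2
=\frac1L\sum_{\ell=0}^{L-1}(M_{\ell+1}-M_\ell)\le\frac1L.$$
The $d_i$ are distinct, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:close}
\bbE\sum_{i=1}^n|\rho(J_{d_i})-\rho(J)|\le
B\,\bbE|\rho(J_d)-\rho(J)|\le\frac B{\sqrt L}\le\eta.
\end{equation}
Given $J$, the events $i\in\pi^{-1}(I)$ are independent and have
probabilities $\rho(J_{d_i})$. By (\ref{eq:close}), we can therefore
couple $\pi^{-1}(I)$ with a set $U$ that is $\rho(J)$-random given
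$J$, independently of $X$, so that the two sets differ with
probability at most $\eta$. Given $J$, the set $X\setminus U$ is
$\theta(1-\rho(J))$-random. As $\bbE\rho(J)=\rho$, the bound on the
excess gives $\bbE\,\alpha(X\setminus U)\le A\theta(1-\rho)+c$. The
claim follows, because $0\le\alpha\le W$.

\begin{claim}\label{cl:sample}
There are placements $\pi_1,\ldots,\pi_{m'}$, with $m'\ge m/2$, such
that
\begin{enumerate}[(a)]
\item the amalgam of $(G,\pi_1),\ldots,(G,\pi_{m'})$ over $S$ has
girth greater than $g$;
\item for every $I\subseteq S$ and every function
$\varphi:2^{[n]}\to[0,W]$,
$$\frac1{m'}\sum_{j=1}^{m'}\varphi\big(\pi_j^{-1}(I)\big)\le
\bbE\,\varphi\big(\pi^{-1}(I)\big)+2\eta W.$$
\end{enumerate}
\end{claim}

Take $m$ independent samples $\pi_1,\ldots,\pi_m$ of $\pi$. Fix
$I\subseteq S$ and $U\subseteq[n]$. The proportion of indices $j$ with
$\pi_j^{-1}(I)=U$ exceeds its expectation by more than $\eta2^{-n}$
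with probability at most $\exp(-2\eta^24^{-n}m)\le\exp(-2|S|)$. There
are $2^{|S|+n}$ pairs $(I,U)$, so with probability tending to 1 as
$N\to\infty$, this happens for none of them. In that case the $m$
samples satisfy (b) with $\eta W$ in place of $2\eta W$.

Let $\Gamma$ be the bipartite graph that joins each index $j$ to the
elements of $S$ in the image of $\pi_j$. Two given elements of $S$
both lie in the image of $\pi$ with probability at most $(n/N)^2$.
Hence the expected number of cycles of length $2r$ in $\Gamma$ is at
most $(m|S|n^2/N^2)^r$, which does not depend on $N$. By Markov's
inequality, with probability tending to 1 there are at most $\eta m/2$
cycles of length at most $2g$.

Fix samples with both properties, delete one index from each of these
cycles, and renumber the remaining $m'$ indices. Since
$m/m'\le1+\eta$, the average in (b) grows by at most $\eta W$, so (b)
holds.

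For (a), consider a cycle of the amalgam that is not contained in a
copy of $G$. It passes through $r\ge1$ of the vertices $z_s$, which
cut it into $r$ paths, each inside a copy of $G$. Since $z_s$ has at
most one neighbor in each copy, consecutive paths lie in different
copies, and in particular $r\ge2$. Replacing each path by the index of
its copy gives a closed walk of length $2r$ in $\Gamma$ that avoids
the deleted indices and never backtracks. This walk contains a cycle,
so $r>g$. The claim is proved.

\medskip

Let $G'$ be the amalgam in Claim~\ref{cl:sample}. By (F3), it belongs
to $\cC$ with a suitable labeling. Give each $z_s$ weight $1/|S|$, and
give each copy of $G$ the weighting of $G$ divided by $m'$. The total
weight is $W+1$.

Consider a $\theta$-random subset $X'$ of $V(G')$. Let
$X_j\subseteq[n]$ be its trace on the $j$-th copy of $G$, and let
$X_S=\{s: z_s\in X'\}$. For $I\subseteq S$, put
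$$Y_I=\frac1{m'}\sum_{j=1}^{m'}\alpha\big(X_j\setminus\pi_j^{-1}(I)\big),$$
where $\alpha$ still refers to $G$. Apply Claim~\ref{cl:sample}(b) to
$\varphi(U)=\bbE\,\alpha(X\setminus U)$, with $X$ a $\theta$-random
subset of $[n]$, and then apply Claim~\ref{cl:density}. This gives
$$\bbE Y_I\le A\theta(1-|I|/|S|)+c+3\eta W.$$
The $X_j$ are independent, so each of the $2^{|S|}$ events
$Y_I>\bbE Y_I+\eta W$ has probability at most
$\exp(-2\eta^2m')\le\exp(-|S|)$. The event $|X_S|>(\theta+\eta)|S|$
has probability at most $\exp(-2\eta^2|S|)$. These bounds do not
depend on $\theta$, and since $N$ is large, with probability at least
$1-\eta$ none of these events occurs.

Suppose that none occurs, and let $K$ be an independent subset of
$X'$. Put $I=\{s:z_s\in K\}$ and $\rho=|I|/|S|\le\theta+\eta$. In the
$j$-th copy of $G$, the set $K$ avoids $\pi_j^{-1}(I)$. Its weight is
therefore at most
$$\rho+Y_I\le A\theta+c+\rho(1-A\theta)+4\eta W.$$
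The term $\rho(1-A\theta)$ is non-positive if $A\theta\ge1$, and is at
most $\theta(1-A\theta)+\eta\le\frac1{4A}+\eta$ otherwise. When one of
the exceptional events occurs, we bound the weight by $W+1$. Thus the
expected largest weight of an independent subset of $X'$ is at most
$$A\theta+c+\frac1{4A}+\eta+4\eta W+\eta(W+1)\le
A\theta+c+\frac1{4A}+7\eta W.$$
This is less than $A\theta+c+1/A$, as required.
\end{proof}

The Z-shapes of~\cite{PTT21}, whose disjointness graphs are described
there as having bounded fractional chromatic number, also come from
repeated amalgams. In that construction the images of the labelings
are only required to form a hypergraph of large girth and chromatic
number. Claims~\ref{cl:density} and~\ref{cl:sample}(b) supply the
additional control that we need.

\section{Strings with one bend}\label{sec:V}

We now prove our main result.

\begin{theorem}\label{th:V}
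For all positive integers $g$ and $k$, there is a 2-crossing family of
V-shapes whose disjointness graph has girth greater than $g$ and
fractional chromatic number at least $k$.
\end{theorem}

As in~\cite{PTT21}, it is convenient to make one side of each V-shape
infinite. We impose in addition a relation between position and
direction. A \emph{hook with label $\lambda$} consists of
\begin{itemize}
\item an \emph{apex} $p$, whose abscissa is $\lambda$;
\item a \emph{ray}, which goes from $p$ to the right with slope
$\lambda$;
\item an \emph{arm}, which is a segment of slope greater than
$\lambda$ from $p$ to a point $q$ of larger abscissa, called the
\emph{tip}.
\end{itemize}
A finite family of hooks is \emph{regular} if its labels are distinct,
no apex or tip lies on another hook, and any two hooks have at most
two common points. All the common points are then proper crossings. By
cutting the rays far enough to the right, we turn a regular family
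into a 2-crossing family of V-shapes with the same disjointness graph.

\begin{observation}\label{obs:map}
For $a>0$ and $b\in\bbR$, the affine bijection
$$\Phi_{a,b}(x,y)=(ax+b,\;a^2y+abx)$$
maps each hook with label $\lambda$ to a hook with label $a\lambda+b$.
\end{observation}

Indeed, it acts on abscissae and on slopes by the same increasing map
$t\mapsto at+b$.

\medskip

Let $\cV$ be the class of disjointness graphs of regular families,
with each vertex labeled by the label of its hook. In view of
Theorem~\ref{th:general}, the next lemma implies Theorem~\ref{th:V}.

\begin{lemma}\label{lem:V}
The class $\cV$ is flexible.
\end{lemma}

\begin{proof}
A single hook forms a regular family, and (F1) follows from
Observation~\ref{obs:map}. For (F2), move each apex slightly in the
horizontal direction, change the slope of its ray by the same amount,
and keep the tip fixed. The rays have distinct slopes, and all the
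intersections are transversal and avoid the apexes and tips. So a
small enough change neither creates nor destroys an intersection.

For (F3), let $\cF_1,\ldots,\cF_m$ be regular families whose labels
lie in a finite set $S$. Choose $\gamma>0$ smaller than the distance
between any two elements of $S$, and such that no number $s-\gamma$
with $s\in S$ is the abscissa of a tip in one of the families. Let
$\eps>0$ be sufficiently small. The constants implicit in $O(\cdot)$
may depend on all these data, except $\eps$.

Put $b_j=1+j\eps^2$, and let $\cF'_j$ be the image of $\cF_j$ under
$\Phi_{\eps^3,b_j}$. This is a regular family with the same
disjointness graph as $\cF_j$. A fixed point $(x,y)$ is mapped to
\begin{equation}\label{eq:point}
\big(b_j+\eps^3x,\;\eps^3x+O(\eps^5)\big).
\end{equation}
The ray of a hook with apex $(\lambda,y_0)$ is mapped into the line
$$y=(b_j+\eps^3\lambda)(x-b_j)+\eps^6(y_0-\lambda^2).$$
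As $b_j(2-b_j)=1-j^2\eps^4$, the height of this line at $x=2$ is
\begin{equation}\label{eq:height}
1+\eps^3\lambda+O(\eps^4).
\end{equation}
So all the new rays start near $(1,0)$ and pass near $(2,1)$, and at
each of these two points the vertical offset records the old label
$\lambda$, whatever the value of $j$.

For $s\in S$, let $z_s$ be the hook with label $-\eps^2s$ whose ray
lies on the line
$$y=\eps^3(s-\gamma)-\eps^2s\,(x-1),$$
and whose tip is $q_s=(2,\;1+\eps^3(s+\gamma))$. Its apex is
$p_s=(-\eps^2s,\;\eps^2s+O(\eps^3))$, and its arm has slope
$\frac12+O(\eps^2)$, so it is indeed a hook. We now examine the three
kinds of new pairs.

\begin{claim}\label{cl:copies}
If $i\ne j$, a hook of $\cF'_i$ and a hook of $\cF'_j$ have exactly
one common point, which is interior to both rays.
\end{claim}

The first arm lies within distance $O(\eps^3)$ of $(b_i,0)$. The
second hook lies within distance $O(\eps^3)$ of a line through
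$(b_j,0)$ of slope $1+O(\eps^2)$. Since $|b_i-b_j|\ge\eps^2$, the
first arm misses the second hook, and symmetrically the second arm
misses the first hook. The slopes of the rays differ by
$(i-j)\eps^2+O(\eps^3)$, while by (\ref{eq:height}) their heights at
$x=2$ differ by $O(\eps^3)$. Hence the rays cross at abscissa
$2+O(\eps)$, which proves the claim.

\begin{claim}\label{cl:select}
Let $u\in\cF'_j$ be the image of a hook with label $\lambda$, and let
$s\in S$. Then $u$ and $z_s$ are disjoint if and only if $\lambda=s$.
They have at most two common points, none of which is an apex or a
tip.
\end{claim}

The arm of $u$ has abscissae $1+O(\eps^2)$. Over this range, the ray
of $z_s$ has height $\eps^3(s-\gamma)+O(\eps^4)$. By (\ref{eq:point})
and the choice of $\gamma$, this ray avoids the tip of $u$, passes
strictly below the apex of $u$ if $\lambda\ge s$, and passes strictly
above it if $\lambda<s$. Both pieces of $u$ have greater slope than
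the ray of $z_s$. So this ray misses $u$ if $\lambda\ge s$. If
$\lambda<s$, it crosses the ray of $u$, and possibly also the arm of
$u$.

Over the same range the arm of $z_s$ has height $\frac12+O(\eps^2)$,
so it passes above the whole arm of $u$. It therefore meets $u$ if and
only if the ray of $u$ passes through or above $q_s$. By
(\ref{eq:height}), that ray passes strictly above $q_s$ if
$\lambda>s$, and strictly below $q_s$ if $\lambda\le s$. Together with
the previous paragraph, this proves the claim.

\begin{claim}\label{cl:new}
If $s<t$ are elements of $S$, then $z_s$ and $z_t$ have exactly two
common points, neither of which is an apex or a tip.
\end{claim}

The slopes of the two rays differ by $\eps^2(t-s)$, and their heights
at $x=1$ differ by $\eps^3(t-s)$, so they cross at $x=1+\eps$. The
apex $p_t$ is to the left of $p_s$. At the abscissa of $p_s$, the ray
of $z_t$ has height $\eps^2t+O(\eps^3)$, so both pieces of $z_t$ pass
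above $p_s$. Since $q_t$ is above $q_s$, the arm of $z_t$ stays above
the arm of $z_s$, and thus misses $z_s$. Finally, the arm of $z_s$
starts below the ray of $z_t$ and ends above it, which gives the
second common point. This proves the claim.

\medskip

The labels $b_j+\eps^3\lambda$ and $-\eps^2s$ are pairwise distinct.
By Claims~\ref{cl:copies}, \ref{cl:select} and~\ref{cl:new}, the
family $\cF'_1\cup\cdots\cup\cF'_m\cup\{z_s:s\in S\}$ is regular, and
its disjointness graph is the required amalgam.
\end{proof}

Since disjointness graphs of segments satisfy $\chi\le\omega^4$, the
number of bends in Theorem~\ref{th:V} is optimal. The same bound shows
that very small angles cannot be avoided. A V-shape with angle at
least $\beta$ becomes $x$-monotone if the vertical direction is chosen
in a certain open interval of length $\beta$. A family of such
V-shapes thus splits into $\lfloor\pi/\beta\rfloor+1$ subfamilies,
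each $x$-monotone after a rotation, and its disjointness graph
satisfies $\chi\le(\lfloor\pi/\beta\rfloor+1)\,\omega^4$.

\section{1-Crossing strings with two bends}\label{sec:Z}

With a second bend, we can avoid double crossings.

\begin{theorem}\label{th:Z}
For all positive integers $g$ and $k$, there is a 1-crossing family of
Z-shapes whose disjointness graph has girth greater than $g$ and
fractional chromatic number at least $k$.
\end{theorem}

This time we describe the relevant class by inequalities. Let $\cZ$
consist of the labeled graphs $(G,\lambda)$ for which there are a
linear order $\prec$ on $V(G)$ and positive reals $b_v,d_v$
($v\in V(G)$) such that, whenever $u\prec v$,
\begin{enumerate}
\item[(Z1)] $b_u<b_v$, \ $d_u<d_v$, \ and \
$(\lambda(v)-\lambda(u))\,b_u<d_v$;
\item[(Z2)] $(\lambda(u)-\lambda(v))\,b_v\ne d_u$;
\item[(Z3)] $uv\in E(G)$ if and only if
$0<(\lambda(u)-\lambda(v))\,b_v<d_u$.
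\end{enumerate}
Theorem~\ref{th:Z} is obtained by combining Theorem~\ref{th:general}
with the two lemmas below.

\begin{lemma}\label{lem:draw}
If $(G,\lambda)\in\cZ$, then $G$ is the disjointness graph of a
1-crossing family of Z-shapes.
\end{lemma}

\begin{proof}
Number the vertices $1,\ldots,n$ according to $\prec$, and let
$\ell_v$ be the line $y=\lambda(v)x-d_v$. As the $d_v$ increase, we
can choose $a>0$ so small that $\ell_v$ is strictly below $\ell_u$
over $[-na,0]$ whenever $u<v$. Let $p_v$ be the point of $\ell_v$ with
abscissa $-va$, and let $h_v$ be the ray of $\ell_v$ going from $p_v$
to the right. Put $q_v=(b_v,\lambda(v)b_v)$, which is above $\ell_v$.

For $v=1,\ldots,n$ in turn, choose a point $c_v$ vertically above
$p_v$, so high that the segment $c_vq_v$ passes strictly above $c_u$
and $q_u$ for all $u<v$. This is possible because the abscissae of
these points lie strictly between $-va$ and $b_v$. Let $Z_v$ be the
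union of $h_v$ and the segments $p_vc_v$ and $c_vq_v$. It is a simple
curve, since $c_v$ and $q_v$ are both above $\ell_v$.

Let $u<v$. The segment $p_vc_v$ lies to the left of $Z_u$. The points
$p_u$, $c_u$ and $q_u$ are strictly below $c_vq_v$. They are also
strictly above $h_v$: for $p_u$ and $c_u$ this follows from the choice
of $a$, and for $q_u$ it is the last inequality in (Z1). Hence the
only piece of $Z_u$ that can meet $Z_v$ is the ray $h_u$.

This ray starts above $h_v$ and below $c_vq_v$, and by (Z2) it avoids
$q_v$. It crosses $h_v$ if and only if $\lambda(u)<\lambda(v)$. It
crosses $c_vq_v$ if and only if it passes above $q_v$, that is, if and
only if $(\lambda(u)-\lambda(v))b_v>d_u$. These two conditions are
incompatible, and by (Z3) both fail exactly when $uv\in E(G)$. It
remains to cut the rays beyond all the crossings.
\end{proof}

\begin{lemma}\label{lem:Z}
The class $\cZ$ is flexible.
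\end{lemma}

\begin{proof}
Labeled graphs with one vertex belong to $\cZ$. For (F1), multiply all
the $d_v$ by $a$. Property (F2) holds because the labels are distinct,
so that by (Z2) all the comparisons in (Z1)--(Z3) are strict.

For (F3), let $(G_1,\lambda_1),\ldots,(G_m,\lambda_m)\in\cZ$ have
their labels in $S=\{s_1<\cdots<s_r\}$, and let $\gamma>0$ be smaller
than the distance between any two elements of $S$. We view the amalgam
as having $m+1$ \emph{parts}, namely $G_1,\ldots,G_m$ and
$\{z_{s_1},\ldots,z_{s_r}\}$. We list the parts in this order, keep
the given order inside each $G_j$, and put
$z_{s_1}\prec\cdots\prec z_{s_r}$. For a large real $M$ and
$0<\eps<\gamma/(2m)$, define
$$\begin{array}{llll}
\lambda'(v)=\lambda_j(v)+j\eps, & b'_v=M^jb_v, & d'_v=M^jd_v &
\text{if } v\in V(G_j),\\[2pt]
\lambda'(v)=s_i, & b'_v=iM^{m+1}, & d'_v=iM^{m+2} &
\text{if } v=z_{s_i}.
\end{array}$$
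We will fix $M$ first and $\eps$ afterwards. The \emph{old label} of
$v$ is $\lambda_j(v)$ in the first case and $s_i$ in the second.

Inside each $G_j$, conditions (Z1)--(Z3) are unchanged. Inside the
last part, (Z1) holds for large $M$, and (Z2) and (Z3) hold because
the labels increase and there are no edges.

Now let $u\prec v$ lie in different parts. As $M\to\infty$, the ratio
$\min\{b'_v,d'_v\}/\max\{b'_u,d'_u\}$ tends to infinity, so (Z1) holds
for large $M$. If the old labels of $u$ and $v$ differ, then
$|\lambda'(u)-\lambda'(v)|>\gamma/2$, and for large $M$ we have
$|\lambda'(u)-\lambda'(v)|\,b'_v>d'_u$. Such vertices are not adjacent
in the amalgam, so (Z2) and (Z3) hold. None of these requirements on
$M$ depends on $\eps$, and we now fix $M$.

Suppose finally that $u\in V(G_j)$ and $v$ have the same old label
$s$. If $v$ lies in a later graph $G_{j'}$, then $u$ and $v$ are not
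adjacent, and $\lambda'(u)-\lambda'(v)=(j-j')\eps<0$. If $v=z_s$, then
$u$ and $v$ are adjacent, and
$(\lambda'(u)-\lambda'(v))b'_v=j\eps b'_v$ lies strictly between 0 and
$d'_u$ once $\eps$ is small enough. In both cases (Z2) and (Z3) hold.
\end{proof}

Theorems~\ref{th:V} and~\ref{th:Z} give large girth and large
chromatic number for every positive bound on the number of bends per
string and every positive bound on the number of crossings per pair,
unless both bounds are equal to 1. In that last case the answer is
expected to be different.

\begin{conjecture}[{\cite[Conjecture 10]{PTT21}}]\label{conj:single}
On disjointness graphs of 1-crossing families of V-shapes, the
chromatic number is bounded by a function of the clique number.
\end{conjecture}

We do not decide Conjecture~\ref{conj:single}, since double crossings
occur in both Claim~\ref{cl:select} and Claim~\ref{cl:new}. If it
holds, then neither the number of bends nor the number of crossings
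can be reduced in Theorem~\ref{th:V} or in Theorem~\ref{th:Z}.

\begin{thebibliography}{99}

\bibitem{Dav21} J.~Davies, \emph{Box and segment intersection graphs
with large girth and chromatic number}, Adv. Comb. (2021), Paper
No.~7.

\bibitem{Des54} B.~Descartes, \emph{Solution to advanced problem
no.~4526}, Amer. Math. Monthly \textbf{61} (1954), 352.

\bibitem{EH66} P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number
of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17}
(1966), 61--99.

\bibitem{EGL15} L.~Esperet, D.~Gon\c calves and A.~Labourel,
\emph{Coloring non-crossing strings}, arXiv:1511.03827 (2015).

\bibitem{Hoe63} W.~Hoeffding, \emph{Probability inequalities for sums
of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58}
(1963), 13--30.

\bibitem{JSS24} B.~Janzer, R.~Steiner and B.~Sudakov, \emph{Chromatic
number and regular subgraphs}, arXiv preprint (2024).

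\bibitem{LMPT94} D.~Larman, J.~Matou\v sek, J.~Pach and
J.~T\"or\H{o}csik, \emph{A Ramsey-type result for convex sets}, Bull.
London Math. Soc. \textbf{26} (1994), 132--136.

\bibitem{MWW18} T.~M\"utze, B.~Walczak and V.~Wiechert,
\emph{Realization of shift graphs as disjointness graphs of
1-intersecting curves in the plane}, arXiv:1802.09969 (2018).

\bibitem{PTT17} J.~Pach, G.~Tardos and G.~T\'oth, \emph{Disjointness
graphs of segments}, arXiv:1704.01892 (2017).

\bibitem{PTT21} J.~Pach, G.~Tardos and G.~T\'oth, \emph{Disjointness
graphs of short polygonal chains}, arXiv:2112.05991 (2021).

\bibitem{PT19} J.~Pach and I.~Tomon, \emph{Coloring Hasse diagrams and
disjointness graphs of curves}, arXiv:1908.08250 (2019).

\bibitem{PT20} J.~Pach and I.~Tomon, \emph{On the chromatic number of
disjointness graphs of curves}, J. Combin. Theory Ser. B \textbf{144}
(2020), 167--190.

\bibitem{ST21} A.~Suk and I.~Tomon, \emph{Hasse diagrams with large
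chromatic number}, arXiv:2001.09901 (2020).

\bibitem{Tom26} I.~Tomon, \emph{Geometric triangle-free graphs of
large chromatic number}, arXiv:2610.03517 (2026).

\end{thebibliography}

\end{document}
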